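\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Markov property for the vertical edge profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Galton--Watson tree whose vertices carry integer labels that change by at most one along each edge. Metz-Donnadieu proved that the numbers of edges crossing successive levels, upwards and downwards, form a time-homogeneous Markov chain, and he found the conditional law of the tree excursions above a level.

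We give a short, self-contained proof of this theorem in full generality. We cut the tree at a level, list the pieces in random order, and put them back one at a time. The number of options at each step does not depend on the shapes of the pieces. Their joint law is therefore a product, from which the theorem is read off. The same argument covers trees conditioned on their size and gives the transition kernel.
\end{abstract}

\section{Introduction}
\subsection{Presentation of the main results}

Let $T$ be a critical or subcritical Galton--Watson plane tree, with offspring distribution $\xi$ such that $\xi(1)<1$. Its root receives the label $0$. Each vertex with $d\geq 1$ children independently draws a vector from a fixed law $\eta^{(d)}$ on $\{-1,0,1\}^d$, and this vector gives the label increments from the vertex to its children. An edge is written $i\to j$ if the parent has label $i$ and the child has label $j$. For $k\geq 1$, set
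\[
X_k^+=\mathrm{Card}\{\text{edges } k-1\to k\},\qquad
X_k^-=\mathrm{Card}\{\text{edges } k\to k-1\}.
\]
The process $X_k=(X_k^+,X_k^-)$, $k\geq1$, is the \emph{vertical edge profile} of $T$.

Chapuy and Marckert \cite{CM} found a Markov structure in the vertex profile of binary trees, using enumeration formulas of Bousquet-M\'elou and Chapuy \cite{BMC}. Le Gall \cite{LG} proved a continuous counterpart for Brownian motion indexed by the Brownian tree. Metz-Donnadieu \cite[Theorem 4.2]{MD} then showed that $(X_k)_{k\geq1}$ is a time-homogeneous Markov chain for every choice of $\xi$ and $(\eta^{(d)})$. His theorem says more. Given $X_m=(p,q)$, the unordered excursions of $T$ above level $m$ are independent of the root component and the unordered excursions below that level. They are distributed as $p$ independent excursions conditioned to return to label $m-1$ exactly $q$ times in total. Dan and Metz-Donnadieu \cite{DMD} take this theorem as an input to compute transition kernels and to enumerate labelled trees.

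The purpose of this note is to prove the theorem in a simpler way. Cutting $T$ at level $m$ leaves a root component with $n$ loose ends, $p$ upper pieces and $q$ lower pieces. We show that, once the pieces are listed in random order, the probability of seeing given lists is $n/p$ times the product of the weights of the pieces. This yields the following.

\begin{itemize}
\item \textbf{Markov property.} The whole of \cite[Theorem 4.2]{MD} follows from this one identity (\emph{Theorem~\ref{main}}).
\item \textbf{Conditioned trees.} The version for trees of fixed size \cite[Proposition 4.5]{MD} is a direct consequence (\emph{Proposition~\ref{cond}}).
\item \textbf{Kernels.} The same gluing argument recovers the kernel formulas of \cite[Theorem 5.1]{MD} and \cite{DMD} (\emph{Proposition~\ref{kernel}}).
\end{itemize}

\subsection{Links with earlier proofs}

The cut at a level and the factorization of the weight over the pieces are taken from \cite{MD}. The proof given there goes on in four steps. It encodes the tree by a decorated two-coloured forest. It counts two-coloured forests by reduction to the enumeration of plane forests with prescribed degrees \cite[Theorem 5.3.10]{St}. It divides by the symmetries coming from repeated excursions. Finally, it identifies the resulting law and its normalizing constant by a multinomial computation.

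We replace the first two steps by Lemma~\ref{glue}. It contains the count of \cite[Lemma 4.1]{MD}, but is proved by multiplying numbers of choices, and it applies to the pieces directly. The random ordering, a standard device, removes the last two steps altogether. No enumeration formula, cyclic lemma or random walk encoding is used anywhere.

The idea of counting trees by repeatedly attaching the root of another component is due to Pitman \cite{Pi}. It has been used for trees with prescribed degrees by Broutin and Marckert \cite{BM} and by Addario-Berry and Barrett \cite{AB}. Lemma~\ref{glue} is a two-type variant, in which the order of the attachments is chosen so that the numbers of choices remain constant. More general multitype counts, obtained by other methods, can be found in \cite{BeMo,CL}.

\section{Preliminaries}
\subsection{General notations}

A \emph{labelled tree} is a finite rooted plane tree with integer labels on its vertices, such that neighbouring labels differ by at most one. We write $|t|$ for the number of edges of $t$. For a vertex $v$, we write $k_t(v)$ for its number of children and $[v]_t$ for the vector of label increments from $v$ to its children, read from left to right. The \emph{truncation} $t^{[l]}$ is what remains of $t$ once the strict descendants of all vertices labelled $l$ are erased.

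\begin{definition}
Let $\mathcal E_+$ be the set of labelled trees with root label $1$ in which every vertex labelled $0$ is a leaf. Define $\mathcal E_-$ in the same way, with root label $-1$. Their elements are the \emph{positive} and \emph{negative tree excursions}. The vertices labelled $0$ of an excursion $\tau$ are its \emph{slots}, and $n_\tau$ is their number.
\end{definition}

For a list of excursions $\mathbf a=(a_1,\dots,a_p)$, we put $n_{\mathbf a}=\sum_i n_{a_i}$ and $|\mathbf a|=\sum_i|a_i|$.

\subsection{The decomposition at a level}\label{cut}

Fix $m\geq 1$ and a labelled tree $T$ with root label $0$. To \emph{cut} an edge is to detach the subtree rooted at the child, leaving in its place a leaf with the same label, called a slot. Cut every edge $m-1\to m$ and every edge $m\to m-1$. Since labels move by at most one, we obtain pieces of three kinds.
\begin{enumerate}
\item The \emph{root component} $R=T^{[m]}$. Its slots are its vertices labelled $m$, and we write $n_R$ for their number.
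\item $X_m^+$ \emph{upper pieces}, with root label $m$ and slots labelled $m-1$. Lowering their labels by $m-1$, we view them as elements of $\mathcal E_+$.
\item $X_m^-$ \emph{lower pieces}, with root label $m-1$ and slots labelled $m$. Lowering their labels by $m$, we view them as elements of $\mathcal E_-$.
\end{enumerate}
An edge of $T$ lies in an upper piece if and only if its parent has label at least $m$.

A \emph{numbered tree} is such a tree $T$, together with a numbering of its upper pieces by $1,\dots,X_m^+$ and of its lower pieces by $1,\dots,X_m^-$. It determines the list $\mathbf A$ of upper pieces and the list $\mathbf B$ of lower pieces. Each cut creates one slot and one piece, so
\begin{equation}\label{balance}
X_m^+=\mathrm{length}(\mathbf A)=n_R+n_{\mathbf B},\qquad
X_m^-=\mathrm{length}(\mathbf B)=n_{\mathbf A}.
\end{equation}

\subsection{Models of random trees}

Give a vertex $v$ of $t$ the weight $\xi(k_t(v))\,\eta^{(k_t(v))}([v]_t)$, where the second factor is $1$ for a leaf. Let $\Pi_x$ be the law of the random tree of the introduction, started from label $x$. This tree is almost surely finite, and $\Pi_x(t)$ is the product of the weights of the vertices of $t$.

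For a piece $\tau$, let $W(\tau)$ be the product of the weights of its vertices other than slots. Every vertex of $T$ is a non-slot vertex of exactly one piece, where it has the same weight as in $T$. Hence
\begin{equation}\label{weight}
\Pi_0(T)=W(R)\prod_jW(B_j)\prod_iW(A_i).
\end{equation}

Let $\Pi^+$ be the law of $T^{[0]}$ under $\Pi_1$. The event $\{T^{[0]}=a\}$ prescribes the number of children and the increments at the non-slot vertices of $a$, and nothing else. Thus $\Pi^+(a)=W(a)$ for $a\in\mathcal E_+$.

Let $f_p(q)$ be the probability that $p$ independent excursions with law $\Pi^+$ have $q$ slots in total. When $f_p(q)>0$, let $Q_{p,q}$ be their law conditioned on this event:
\begin{equation}\label{Q}
Q_{p,q}(\mathbf a)=\frac{\mathbf 1_{\{n_{\mathbf a}=q\}}}{f_p(q)}\prod_{i=1}^pW(a_i),\qquad \mathbf a\in\mathcal E_+^{\,p}.
\end{equation}
In particular, $Q_{0,0}$ is the point mass at the empty list.

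\section{The Markov property}
\subsection{Unconditioned trees}

We first count the ways of putting pieces back together. Consider a root piece, $p$ pieces of type A and $q$ pieces of type B. Each piece carries slots, and each slot has type A or B. All pieces and slots are distinguishable. An \emph{assembly} is a type-preserving bijection from the slots to the non-root pieces that creates no cycle, a piece being the parent of the pieces placed in its slots. In an assembly, every piece descends from the root piece.

\begin{lemma}\label{glue}
Suppose that there are $p$ slots of type A, of which $n$ lie in the root piece, and $q$ slots of type B, all lying in pieces of type A. Then there are $\frac np\,p!\,q!$ assemblies, with the convention $\frac00=1$.
\end{lemma}

\begin{proof}
We fill the slots one at a time, in a fixed order. At every moment the pieces form a forest, whose roots are the root piece and the unused pieces. A slot may receive any unused piece of its type, except the root of the tree in which it lies.

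First fill the slots of type B. Each lies in a tree rooted at a piece of type A, so nothing is forbidden and there are $q!$ choices.

Next fill the $p-n$ slots of type A outside the root piece. All pieces of type B are now used and the root piece is still isolated, so each of these slots lies in a tree rooted at an unused piece of type A. Exactly one piece is thus forbidden at each step, which gives $(p-1)(p-2)\cdots n$ choices.

Finally, the $n$ slots of the root piece receive the $n$ remaining pieces in $n!$ ways. The product of the three numbers is $\frac np\,p!\,q!$.
\end{proof}

From now on $T$ has law $\Pi_0$. Given $T$ and the level $m$, we choose the numbering of the pieces uniformly among the $X_m^+!\,X_m^-!$ possibilities. We write $\mathbb P$ for the resulting probability.

\begin{theorem}[Markov property]\label{main}
Let $m\geq1$. The conditional law of $\mathbf A$ given $(R,\mathbf B)$ is $Q_{X_m^+,X_m^-}$. Consequently:
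\begin{enumerate}
\item[(i)] Given $X_m=(p,q)$, the multiset of positive excursions at level $m$ is independent of the pair formed by $T^{[m]}$ and the multiset of negative excursions. It is distributed as the multiset of $p$ independent excursions with law $\Pi^+$, conditioned to have $q$ leaves labelled $0$ in total.
\item[(ii)] The process $(X_k)_{k\geq1}$ is a time-homogeneous Markov chain.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a possible value $(t,\mathbf b)$ of $(R,\mathbf B)$. By \eqref{balance}, it determines the value $(p,q)$ of $X_m$, and it forces $\mathbf A$ to be a list $\mathbf a\in\mathcal E_+^{\,p}$ with $n_{\mathbf a}=q$. Fix any such list.

Take $t$ as root piece, the $a_i$ as pieces of type A and the $b_j$ as pieces of type B. The slots of the $a_i$ have type B, and all other slots have type A. A numbered tree with $(R,\mathbf B,\mathbf A)=(t,\mathbf b,\mathbf a)$ gives an assembly, by recording which piece was detached from which slot. Conversely, given an assembly, undo the shifts of labels and identify each slot with the root of the piece it receives. This gives a numbered tree whose edges between labels $m-1$ and $m$ are exactly those ending at former slots. The two operations are therefore inverse to each other.

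By Lemma~\ref{glue}, there are $\frac{n_t}{p}\,p!\,q!$ such numbered trees. Each has probability \eqref{weight} divided by $p!\,q!$. Hence
\begin{equation}\label{key}
\mathbb P(R=t,\ \mathbf B=\mathbf b,\ \mathbf A=\mathbf a)
=\Big(\frac{n_t}{p}\,W(t)\prod_{j=1}^qW(b_j)\Big)\prod_{i=1}^pW(a_i).
\end{equation}
The bracket does not involve $\mathbf a$. Comparing with \eqref{Q}, we see that the conditional law of $\mathbf A$ is $Q_{p,q}$. This law depends on $(R,\mathbf B)$ only through $X_m$, so forgetting the numbering gives (i).

For $k<m$, the edges counted by $X_k$ lie in $R$ or in $\mathbf B$. Together with \eqref{balance}, this shows that $X_1,\dots,X_m$ are functions of $(R,\mathbf B)$. On the other hand $X_{m+1}=\Psi(\mathbf A)$, where $\Psi$ returns the numbers of edges $1\to2$ and $2\to1$ in a list of positive excursions. Therefore
\begin{equation}\label{trans}
\mathbb P\big(X_{m+1}=(r,s)\mid X_1,\dots,X_m\big)=Q_{X_m^+,X_m^-}\big(\Psi=(r,s)\big).
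\end{equation}
Neither $Q$ nor $\Psi$ depends on $m$, which proves (ii).
\end{proof}

Let $\check X_k$ be the pair formed by the numbers of edges $-k+1\to-k$ and $-k\to-k+1$. We recover \cite[Corollary 4.3]{MD}.

\begin{corollary}
The processes $(X_k)_{k\geq1}$ and $(\check X_k)_{k\geq1}$ are time-homogeneous Markov chains, and they are independent given $X_1$. They have the same law if each $\eta^{(d)}$ is invariant under change of sign.
\end{corollary}

\begin{proof}
Changing the sign of all labels gives a model of the same class, whose vertical edge profile is $(\check X_k)_{k\geq 1}$. In the symmetric case it is the same model. For the independence, take $m=1$: then $(X_k)_{k\geq1}$ is a function of $\mathbf A$, and $(\check X_k)_{k\geq1}$ is a function of $(R,\mathbf B)$.
\end{proof}

\subsection{Trees conditioned on their size}

Fix $V$ with $\Pi_0(|T|=V)>0$, and let $\Pi_0^{(V)}=\Pi_0(\,\cdot\mid |T|=V)$. Let $M_k$ be the number of edges whose two labels are smaller than $k$, and set
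\[
\bar X_k=(X_k^+,X_k^-,M_k),\qquad H(p,q,v)=Q_{p,q}\big(|\mathbf a|=V-v-p\big).
\]

\begin{proposition}\label{cond}
Under $\Pi_0$, the process $(\bar X_k)_{k\geq1}$ is a time-homogeneous Markov chain. Call its kernel $\bar{\mathbf P}$. Under $\Pi_0^{(V)}$, it is a time-homogeneous Markov chain with kernel $\bar{\mathbf P}(x,y)H(y)/H(x)$.
\end{proposition}

\begin{proof}
Cut at level $m$. The variables $\bar X_1,\dots,\bar X_m$ are functions of $(R,\mathbf B)$. If $\chi(\mathbf A)$ denotes the number of edges $1\to1$ in $\mathbf A$, then
\[
\bar X_{m+1}=\big(\Psi(\mathbf A),\ M_m+X_m^++X_m^-+\chi(\mathbf A)\big),\qquad
|T|=M_m+X_m^++|\mathbf A|.
\]
By Theorem~\ref{main}, the first identity gives the Markov property under $\Pi_0$. The second gives $\Pi_0(|T|=V\mid\bar X_1,\dots,\bar X_m)=H(\bar X_m)$, that is,
\[
\Pi_0^{(V)}(\bar X_1=x_1,\dots,\bar X_m=x_m)
=\Pi_0(\bar X_1=x_1,\dots,\bar X_m=x_m)\,\frac{H(x_m)}{\Pi_0(|T|=V)}.
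\]
It remains to divide this formula at $m+1$ by the same formula at $m$.
\end{proof}

\section{Explicit kernels}

This section is not needed for the Markov property. It shows that Lemma~\ref{glue} also evaluates the right-hand side of \eqref{trans}, which we denote by $\mathbf P_{p,q}^{r,s}$ when $X_m=(p,q)$. The state $(0,0)$ is absorbing. Let $\varphi_d(i,h,j)$ be the probability that $d$ independent vertices have, in total, $i$, $h$ and $j$ children with increments $-1$, $0$ and $1$ respectively. The following formula is due to Dan and Metz-Donnadieu \cite{DMD}, who state it before summation over $h$.

\begin{proposition}\label{kernel}
If $p\geq1$ and $f_p(q)>0$, then for all $r,s\geq0$,
\[
\mathbf P_{p,q}^{r,s}=\frac{f_r(s)}{f_p(q)}\sum_{h\geq0}\frac{p}{p+h+s}\,\varphi_{p+h+s}(q,h,r).
\]
\end{proposition}

\begin{proof}
Take a list of $p$ independent excursions with law $\Pi^+$. Let $E_h$ be the event that it has $q$, $h$, $r$ and $s$ edges of the forms $1\to0$, $1\to1$, $1\to2$ and $2\to1$ respectively. On $E_h$ there are $d=p+h+s$ vertices labelled $1$.

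Cut all edges $1\to1$, $1\to2$ and $2\to1$. We get $d$ stars, each made of a vertex labelled $1$ and the edges to its children. These are the pieces of type A, and the weight of a star is that of its centre. We also get $r$ pieces with root label $2$, which after a shift are positive excursions with $s$ slots in total. These are the pieces of type B. Add a root piece of weight $1$, with $p$ slots to hold the $p$ excursions in order.

The slots of type A are those of the root piece and those left by the edges $1\to1$ and $2\to1$, so there are $d$ of them. The $r$ slots of type B are left by the edges $1\to2$, and they lie in stars. The leaves labelled $0$ are not filled and do not count as slots here.

Number the pieces of each type uniformly at random. Exactly as for \eqref{key}, Lemma~\ref{glue} shows that any two lists of pieces with these edge counts occur with probability $p/d$ times the product of their weights. Summing over the lists gives
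\[
\mathbb P(E_h)=\frac pd\,\varphi_d(q,h,r)\,f_r(s).
\]
By \eqref{Q} and \eqref{trans}, we have $\mathbf P_{p,q}^{r,s}=\sum_h\mathbb P(E_h)/f_p(q)$.
\end{proof}

\begin{remark}
In the incomplete binary model, a vertex has a child with increment $-1$ and a child with increment $1$, independently and each with probability $1/2$. Only $h=0$ contributes, and $\varphi_d(q,0,r)=4^{-d}\binom dq\binom dr$. Thus
\[
\mathbf P_{p,q}^{r,s}=\frac{p\,4^{-p-s}}{p+s}\binom{p+s}{q}\binom{p+s}{r}\frac{f_r(s)}{f_p(q)},
\]
which is \cite[Theorem 5.1]{MD}.
\end{remark}

\end{document}
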